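\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title{Sums of powers of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ottaviani's conjecture on generic $k$-rank in three variables. If $k\ge3$ and $d\ge2$, then a general complex ternary form of degree $kd$ is a sum of
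$\bigl\lceil\frac{(kd+1)(kd+2)}{(d+1)(d+2)}\bigr\rceil$
$k$-th powers of forms of degree $d$, and of no fewer. Every secant variety of the variety of these powers has the expected dimension. The same holds for powers of Laurent polynomials in two variables whose Newton polygon has at least twelve interior and six boundary lattice points. The proof degenerates the underlying surface to a union of planes through a line.
\end{abstract}

\maketitle

\section{Introduction and Overview}
\subsection{Introduction}

Write $H_d(\cc^n)$ for the space of complex forms of degree $d$ in $n$ variables, and $N(n,d)=\binom{n+d-1}{d}$ for its dimension. The {\it generic $k$-rank} of $H_{kd}(\cc^n)$ is the least $s$ for which a general $f\in H_{kd}(\cc^n)$ has a representation
\begin{equation}\label{E:sum}
f=g_1^k+\cdots+g_s^k,\qquad g_i\in H_d(\cc^n).
\end{equation}
Comparing the numbers of coefficients on the two sides gives the necessary condition $sN(n,d)\ge N(n,kd)$.

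This condition is not always sufficient. Clebsch \cite{Cl} found in 1861 that five fourth powers of linear forms do not represent a general ternary quartic, although both sides have fifteen coefficients. All the exceptions with $d=1$ were determined by Alexander and Hirschowitz \cite{AH}. When $k=2$, the orthogonal group acts on the solutions of \eqref{E:sum}, and the count must be corrected by $\binom s2$. It is expected that nothing else can go wrong; see \cite[Conjecture 1.2]{LORS}.

\begin{conjecture}[Ottaviani]\label{Ott}
If $k\ge3$ and $d\ge2$, then the generic $k$-rank of $H_{kd}(\cc^n)$ is $\lceil N(n,kd)/N(n,d)\rceil$.
\end{conjecture}

For $n=2$ this is a theorem of Reznick \cite[Theorem 1.8]{Re}; see also \cite{LORS}. Fr\"oberg, Ottaviani and Shapiro \cite{FOS} showed that $k^{n-1}$ summands suffice for a general form. This proves the conjecture once $d$ is so large that the predicted value is $k^{n-1}$. Brosch and Shapiro \cite{BS} recently extended that bound to every form.

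A finer question is whether the sums \eqref{E:sum} fill a variety of the expected dimension for each $s$. Blomenhofer and Casarotti \cite{BC} proved that they do, except possibly when $s$ is within $N(n,d)$ of $N(n,kd)/N(n,d)$. Other ranges were obtained by Casarotti and Postinghel \cite{CP} through degenerations, and by Dinh and H\`a \cite{DH} through positive characteristic. For $n=3$, one can also specialize $g_i$ to a power of a linear form, which leads to plane curves with general points of multiplicity $d+1$. The Segre--Harbourne--Gimigliano--Hirschowitz conjecture describes these curves, and has been verified for equal multiplicities up to 42 \cite{CM,Du}. To our knowledge, Conjecture \ref{Ott} has not been settled for any $n\ge3$.

We settle it for $n=3$.

\begin{theorem}\label{main}
Suppose $k\ge3$, $d\ge2$ and $s\ge1$. The closure of the set of sums of $s$ $k$-th powers of ternary forms of degree $d$ has dimension
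\[
\min\{sN(3,d),\,N(3,kd)\}.
\]
In particular, the generic $k$-rank of $H_{kd}(\cc^3)$ is
\[
\left\lceil\frac{(kd+1)(kd+2)}{(d+1)(d+2)}\right\rceil.
\]
\end{theorem}

The corrected count for squares of ternary forms follows from Anick's theorem \cite{An}, as explained in \cite{LORS}. So the generic $k$-rank of ternary forms is now known for all $k$ and $d$. We do not treat $n\ge4$; the obstacle is described at the end of the paper.

Clebsch's quartic is the case $d=1$ of an infinite family in which the two sides of \eqref{E:sum} have equally many coefficients. It is the only member of that family which fails.

\begin{corollary}\label{clebsch}
If $d\ge2$ and $k=d+3$, then a general ternary form of degree $kd$ is a sum of $d^2+3d+1$ $k$-th powers of forms of degree $d$, in finitely many ways.
\end{corollary}

With fewer summands, the representation is unique.

\begin{corollary}\label{unique}
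Suppose $k\ge3$, $d\ge2$ and $(s+1)N(3,d)\le N(3,kd)$. Then a general sum of $s$ $k$-th powers of ternary forms of degree $d$ determines its summands, up to order.
\end{corollary}

For $d\ge7$, Theorem \ref{main} is a special case of a result on surfaces. A graded algebra is {\it standard} if it is generated over $\cc$ by finitely many elements of degree one.

\begin{theorem}\label{surface}
Let $R$ be a standard graded Cohen--Macaulay domain with Hilbert series
\[
\frac{1+az+bz^2}{(1-z)^3},\qquad 12\le b\le a-3.
\]
If $k\ge3$ and $s\ge1$, then the closure of $\{g_1^k+\cdots+g_s^k: g_i\in R_1\}$ has dimension $\min\{s\dim R_1,\,\dim R_k\}$.
\end{theorem}

Thus the triangle of exponents of a ternary form can be replaced by many other polygons. Let $|P|$ denote the number of lattice points in $P$.

\begin{corollary}\label{polygon}
Let $P$ be a convex lattice polygon with at least $12$ interior and at least $6$ boundary lattice points, and let $k\ge3$. A general Laurent polynomial supported in $kP$ is a sum of $\lceil |kP|/|P|\rceil$ $k$-th powers of Laurent polynomials supported in $P$, and of no fewer.
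\end{corollary}

\subsection{Outline}

Section 2 recalls the Jacobian criterion, which reduces each of these dimensions to the rank of a matrix. It also states the facts about plane curves that we use.

In Section 3, we degenerate the surface of Theorem \ref{surface} to a union of planes through a line. The number of planes is less than twice $\dim R_1$. As a result, a summand can be chosen so that, apart from terms of low order along the line, it vanishes on all but a prescribed set of $\dim R_1-2$ planes. Its contribution to the Jacobian then splits into one double point and a number of simple points, each in a different plane.

Section 4 solves the resulting interpolation problem in a single plane. In Section 5, we distribute the summands so that the planes are filled exactly, and this proves Theorem \ref{surface}. Section 6 treats ternary forms with $d\le6$ and derives the remaining results.

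Several ingredients are classical. Degeneration to the cone over a linear section is a standard device; see \cite{Pi}. Degenerations to unions of planes were applied to secant varieties by Ciliberto, Dumitrescu and Miranda \cite{CDM}. Prescribing the zeros of a linear form on a general linear section goes back to Castelnuovo; see \cite[Chapter III]{ACGH}.

\section{Basic definitions and plane curves}

Fix $k\ge3$. For a standard graded algebra $R$, let
\begin{equation}\label{E:Delta}
\De_R(s)=\max_{g_1,\dots,g_s\in R_1}\ \dim\bigl(g_1^{k-1}R_1+\cdots+g_s^{k-1}R_1\bigr).
\end{equation}
The subspace in \eqref{E:Delta} is the image of the differential of $(g_i)\mapsto\sum g_i^k$. By the Jacobian criterion of Terracini, Lasker and Wakeford (see \cite[\S\S2--3]{Re}), $\De_R(s)$ is the dimension of the closure of the set of sums of $s$ $k$-th powers.

If $\De_R(s)=s\dim R_1$, then the same equality holds for all smaller $s$. If $\De_R(s)=\dim R_k$, then the same holds for all larger $s$. We shall often use the fact that the rank of a matrix cannot increase in a limit.

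Ternary forms $f(x,y,z)$ and $\Phi(X,Y,Z)$ of the same degree $\nu$ are paired by
\[
\langle f,\Phi\rangle=f(\partial_X,\partial_Y,\partial_Z)\Phi.
\]
If $\ell=\alpha_1x+\alpha_2y+\alpha_3z$ and $h\in H_j(\cc^3)$, then
\begin{equation}\label{E:apolar}
\langle\ell^{\nu-j}h,\Phi\rangle=(\nu-j)!\,\bigl(h(\partial_X,\partial_Y,\partial_Z)\Phi\bigr)(\alpha_1,\alpha_2,\alpha_3).
\end{equation}
Hence the annihilator of $\ell^{\nu-j}H_j(\cc^3)$ consists of the forms with multiplicity at least $j+1$ at the point $(\alpha_1:\alpha_2:\alpha_3)$.

Ciliberto and Miranda \cite{CM} classified the special systems of plane curves with general points of equal multiplicity $m\le12$. We need only the following part of their result.

\begin{theorem}[Ciliberto--Miranda]\label{CM}
Let $m\le7$. The ternary forms of degree $\nu$ with multiplicity at least $m$ at $s$ general points form a space of dimension $\max\{0,N(3,\nu)-s\binom{m+1}2\}$, unless one of the following holds:

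(i) $s=2$ and $m\le\nu\le2m-2$;

(ii) $s=3$ and $3m/2\le\nu\le2m-2$;

(iii) $s=5$ and $2m\le\nu\le(5m-2)/2$.
\end{theorem}

For $m=2$, the exceptions are $(\nu,s)=(2,2)$ and $(4,5)$. This is the plane case of the Alexander--Hirschowitz Theorem, and it is the only case needed for Theorem \ref{surface}.

\section{Degeneration to a union of planes}

Throughout Sections 3--5, $R$ is as in Theorem \ref{surface}. Put
\begin{equation}\label{E:constants}
c=a+1,\qquad M=c+b,\qquad q=\binom k2.
\end{equation}
Then $\operatorname{Proj}R$ is a surface of degree $M$, and
\begin{equation}\label{E:dims}
\dim R_1=c+2,\qquad \dim R_k=(k+1)+kc+Mq.
\end{equation}
We give $\cc^M$ its coordinatewise multiplication.

\begin{lemma}\label{section}
For general $u,v\in R_1$, there is an isomorphism
\[
R/(u,v)\ \cong\ \cc\ \oplus\ Ct\ \oplus\ \bigoplus_{j\ge2}\cc^Mt^j\ \subset\ \cc^M[t],
\]
where $C\subset\cc^M$ is a subspace whose projection to any $c$ coordinates is bijective. Every set of at most $c-1$ indices is exactly the set of zero coordinates of some element of $C$.
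\end{lemma}

\begin{proof}
Since $R$ is Cohen--Macaulay, $u,v$ is a regular sequence. Thus $R/(u,v)$ is Cohen--Macaulay of dimension one, with Hilbert function $1,c,M,M,\dots$. By Bertini's Theorem, it is the homogeneous coordinate ring of $M$ distinct points in $\pp^{c-1}$. These points are a general hyperplane section of an irreducible nondegenerate curve. By the General Position Theorem \cite[p.109]{ACGH}, any $c$ of them are linearly independent.

Evaluation at fixed representatives of the points now gives the isomorphism, with $C$ the image of the linear forms. For the last assertion, note that a linear form vanishing at $c-1$ or fewer of the points is not forced to vanish at any other one.
\end{proof}

Let $A=(R/(u,v))[u,v]$, where $u$ and $v$ are now indeterminates. By Lemma \ref{section}, an element of $A$ is an $M$-tuple of polynomials in $t,u,v$. We call the indices $p=1,\dots,M$ {\it planes}. The elements of $A_1$ are
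\[
\ga t+\la=(\ga_1t+\la,\dots,\ga_Mt+\la),\qquad \ga\in C,\quad \la\in\cc[u,v]_1.
\]

\begin{lemma}\label{cone}
For every $s$, we have $\De_R(s)\ge\De_A(s)$.
\end{lemma}

\begin{proof}
Choose a graded subspace $R'\subset R$ mapping isomorphically onto $R/(u,v)$. Since $u,v$ is a regular sequence, $R=R'\otimes\cc[u,v]$. This identifies $R$ with $A$ as a graded $\cc[u,v]$-module. The products in $R$ and in $A$ of two elements of $R'$ differ by an element of $(u,v)$.

For $\ep\ne0$, let $\phi_\ep$ be the linear map which substitutes $(\ep u,\ep v)$ for $(u,v)$. Using the product of $R$, define
\[
f*_\ep g=\phi_\ep(\phi_\ep^{-1}f\cdot\phi_\ep^{-1}g).
\]
This product is $\cc[u,v]$-bilinear, gives a graded algebra isomorphic to $R$, and tends to the product of $A$ as $\ep\to0$. The lemma follows by semicontinuity of rank.
\end{proof}

Let $V=t^2\,\cc[t,u,v]_{k-2}$, a space of dimension $q$. Then
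\[
A_k=L\oplus V^M,\qquad L=\cc[u,v]_k\oplus\bigl(Ct\otimes\cc[u,v]_{k-1}\bigr).
\]
The planes are tied together only in $L$, which has dimension $k+1+kc$. We use the first $k$ summands to fill $L$, and must keep track of the $k-1$ dimensions that they have to spare.

\begin{lemma}\label{base}
Let $0\ne\ga^0\in C$ and $\tau=\ga^0t$. There is a subspace $E\subset\tau^2\,\cc[\tau,u,v]_{k-2}$ of dimension $k-1$ such that, for all $r$ and all $g_1,\dots,g_r\in A_1$,
\[
\De_A(k+r)\ge\dim\Bigl(L+E+\sum_{i=1}^rg_i^{k-1}A_1\Bigr).
\]
\end{lemma}

\begin{proof}
The subring $\cc[\tau,u,v]$ of $A$ is a polynomial ring. Choose general linear forms $\ell_j=x_j\tau+\mu_j$ in it, where $x_j\in\cc$, $\mu_j\in\cc[u,v]_1$ and $1\le j\le k$. Put
\[
W=\sum_{j=1}^k\ell_j^{k-1}A_1,\qquad W'=\sum_{j=1}^k\ell_j^{k-1}\cc[\tau,u,v]_1.
\]
By \eqref{E:apolar} and the case $m=2$ of Theorem \ref{CM}, $\dim W'=3k$.

The substitution $t\mapsto\ep t$ is an automorphism of $A$. As $\ep\to0$, it moves $W$ to a limit $W_0$, spanned by the terms of lowest degree in $t$ of the elements of $W$. Define $W_0'\subset W_0$ in the same way. The space $W_0$ contains each $\mu_j^{k-1}A_1$. The forms $\mu_j^{k-1}$ are a basis of $\cc[u,v]_{k-1}$, so $W_0\supset L$.

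The space $W_0'\subset\cc[\tau,u,v]_k$ has dimension $3k$ and is graded by the degree in $\tau$. Its parts of degrees zero and one have total dimension at most $2k+1$. It therefore contains a subspace $E$ as in the statement. Thus $W_0\supset L+E$, and semicontinuity finishes the proof.
\end{proof}

Let $\pi$ denote the operation of deleting the terms of degree zero and one in $t$. For $x\in\cc$ and $\la\in\cc[u,v]_1$, define
\begin{align*}
F(x,\la)&=\sum_{j=1}^{k-1}\binom{k-1}jx^{j-1}t^{j+1}\la^{k-1-j},\\
G(x,\la)&=\sum_{j=2}^{k-1}\binom{k-1}jx^{j}t^{j}\la^{k-1-j}.
\end{align*}
Then, for $\mu\in\cc[u,v]_1$,
\begin{equation}\label{E:FG}
\pi\bigl(t(xt+\la)^{k-1}\bigr)=xF(x,\la),\qquad
\pi\bigl(\mu(xt+\la)^{k-1}\bigr)=\mu G(x,\la).
\end{equation}
Note that $G(0,\la)=0$, whereas $F(0,\la)=(k-1)t^2\la^{k-2}$.

The next proposition separates the planes. The {\it home} of a non-zero $\ga\in C$ is the least $p$ with $\ga_p\ne0$.

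\begin{proposition}\label{split}
Fix $p_0\le c$. There is a subspace $E_0\subset V$ of dimension $k-1$ with the following property. For $1\le i\le r$, let $B_i$ be a set of $c$ planes, let $0\ne\ga_i\in C$ vanish outside $B_i$, and let $\la_i\in\cc[u,v]_1$. Let $V_p\subset V$ be spanned by

(i) $F(\ga_{ip},\la_i)$, for all $i$ with $p\in B_i$;

(ii) $uG(\ga_{ip},\la_i)$ and $vG(\ga_{ip},\la_i)$, for all $i$ such that $\ga_i$ has home $p$;

(iii) $E_0$, if $p=p_0$.

\noindent Then
\[
\De_R(k+r)\ge(k+1)+kc+\sum_{p=1}^M\dim V_p.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{section}, there is $\ga^0\in C$ with home $p_0$. Take the corresponding $E\subset V^M$ from Lemma \ref{base}. Its components in the planes before $p_0$ vanish, and it projects injectively to the plane $p_0$. Let $E_0$ be the image.

Let $g_i=\ga_it+\la_i$, and suppose first that $\ga_i$ has no zero in $B_i$. For $\eta\in C$, \eqref{E:FG} shows that the component of $\pi(g_i^{k-1}\eta t)$ in the plane $p$ is
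\[
\eta_p\,\ga_{ip}\,F(\ga_{ip},\la_i).
\]
This vanishes for $p\notin B_i$, and the $c$ coordinates $\eta_p$ with $p\in B_i$ can be chosen freely. Hence $\pi(g_i^{k-1}A_1)$ is spanned by the following $c+2$ vectors:
\begin{itemize}
\item for each $p\in B_i$, the vector with $F(\ga_{ip},\la_i)$ in the plane $p$ and zero elsewhere;
\item the two vectors $(uG(\ga_{ip},\la_i))_{p=1}^M$ and $(vG(\ga_{ip},\la_i))_{p=1}^M$.
\end{itemize}
Let $Y\subset V^M$ be the span of $E$ and of these vectors for all $i$. Lemmas \ref{cone} and \ref{base} give
\begin{equation}\label{E:Y}
\De_R(k+r)\ge\dim L+\dim Y.
\end{equation}

The listed vectors depend polynomially on $\ga_i$. Since $M-c=b\le c-1$, the elements with no zero in $B_i$ are dense among the elements of $C$ vanishing outside $B_i$. So \eqref{E:Y} holds, with the same definition of $Y$, even when $\ga_i$ has zeros in $B_i$.

Finally, filter $Y$ by the number of initial planes in which a vector vanishes. The $p$-th graded piece is a subspace of $V$. It contains $V_p$, because $G(0,\la)=0$. Therefore $\dim Y\ge\sum_p\dim V_p$.
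\end{proof}

\section{Interpolation in a single plane}

Three kinds of contribution to $V_p$ occur in Proposition \ref{split}. For $x\ne0$, we call $F(x,\la)$ a {\it simple point}, and we call the triple
\[
F(x,\la),\quad uG(x,\la),\quad vG(x,\la)
\]
a {\it double point}. We call $F(0,\la)$ a {\it line point}. Points of these kinds are {\it general} if their linear forms $\la$ are general; the non-zero numbers $x$ may be fixed arbitrarily.

Define
\begin{equation}\label{E:delta}
\de=\begin{cases}1,&k=4,\\ 4,&k=6,\\ \lfloor q/3\rfloor,&\text{otherwise},\end{cases}
\qquad e=q-3\de.
\end{equation}
In all cases $0\le e\le3$ and $q\le6\de$.

\begin{lemma}\label{plane}
\

\noindent (i) If $j\le\de$, then $j$ general double points span a space of dimension $3j$.

\noindent (ii) The space $V$ is spanned by $\de$ general double points and $e$ general line points.

\noindent (iii) A subspace $V'\subset V$ and $j$ general simple points together span a space of dimension $\min\{q,\dim V'+j\}$.
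\end{lemma}

\begin{proof}
Let $X,Y,Z$ be the variables dual to $t,u,v$. The dual of $V$ is the space of forms $\Phi=X^2\Psi$ with $\Psi\in H_{k-2}(\cc^3)$. Such a form annihilates every monomial deleted by $\pi$. Write $\la=\alpha u+\beta v$. By \eqref{E:apolar} and \eqref{E:FG}, the form $\Phi$ annihilates
\begin{itemize}
\item a simple point if and only if $\Phi_X(x,\alpha,\beta)=0$;
\item a double point if and only if $\Psi$ is singular at $(x:\alpha:\beta)$;
\item a line point if and only if $\Psi(0,\alpha,\beta)=0$.
\end{itemize}
Part (i) now follows from Theorem \ref{CM} with $m=2$ and $\nu=k-2$, since \eqref{E:delta} avoids the two exceptions.

For (ii), we may assume $k\ge4$, because $e=0$ when $k=3$. By (i), the forms $\Psi$ singular at $\de$ general points make up a space of dimension $e$. If one of them is divisible by $X$, the quotient has degree $k-3$ and is singular at the same points. But
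\[
N(3,k-3)=q-(k-1)\le q-3\le3\de,
\]
and $(k-3,\de)$ is neither $(2,2)$ nor $(4,5)$. By Theorem \ref{CM}, the quotient is zero. So this space restricts injectively to the line $X=0$, and no non-zero member vanishes at $e$ general points of that line.

For (iii), fix $x\ne0$. If $\Phi_X(x,\alpha,\beta)=0$ for all $\alpha,\beta$, then $\Phi_X=0$ by homogeneity. Since $X^2$ divides $\Phi$, it follows that $\Phi=0$. Thus the vectors $F(x,\la)$ span $V$ as $\la$ varies, and a general one lies outside any given proper subspace.
\end{proof}

\section{Distributing the summands, and the proof of Theorem \ref{surface}}

We use the Gale--Ryser Theorem \cite{Ry} in the following form. Let $n_1,\dots,n_r$ and $\si_p$ be non-negative integers with $\sum_in_i=\sum_p\si_p$. There is a $0$--$1$ matrix with row sums $n_i$ and column sums $\si_p$ if and only if
\begin{equation}\label{E:GR}
\sum_{i\in I}n_i\le\sum_p\min\{\si_p,|I|\}\qquad\text{for every }I\subset\{1,\dots,r\}.
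\end{equation}

\begin{proof}[Proof of Theorem \ref{surface}]
Write
\begin{equation}\label{E:r}
Mq-(k-1)=r(c+2)+\rho,\qquad 0\le\rho\le c+1.
\end{equation}
By \eqref{E:dims}, $\dim R_k=(k+r)\dim R_1+\rho$. It is therefore enough to prove
\begin{equation}\label{E:goal}
\De_R(k+r)\ge\dim R_k-\rho,\qquad \De_R(k+r+1)\ge\dim R_k.
\end{equation}

Since $(b-2)q\ge k-1$ and $M<2(c+2)$, we have $q\le r<2q$. Write
\[
r=J\de+\de',\qquad 0\le\de'<\de.
\]
Then $J\le11$, because $r<2q\le12\de$. Also write $\rho=\rho_1+\rho_2$, with $0\le\rho_1\le2$ and $0\le\rho_2\le c-1$. The last $c-1$ planes have indices at least $b+2$, so they all come after the plane $J+2$.

We shall apply Proposition \ref{split} with $p_0=J+2$; note that $p_0\le13\le c$. Number the summands $1,\dots,r$. The summand $i$ will have home $h(i)=\lceil i/\de\rceil$, and we begin by putting $h(i)$ in $B_i$. Each of the planes $1,\dots,J$ is the home of $\de$ summands, and the plane $J+1$ is the home of $\de'$. We complete the sets $B_i$ in three stages.

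\smallskip
{\it The planes $1,\dots,J$.} Put the plane $p$ in $B_i$ for
\[
i\equiv p\de+1,\dots,p\de+e\pmod r.
\]
Since $\de+e\le r$, these are $e$ distinct summands, none of which has home $p$. They will give line points in the plane $p$. For fixed $j$, the numbers $p\de+j$ with $1\le p\le J$ are distinct modulo $r$. Hence each summand is assigned at most $e\le3$ line points.

\smallskip
{\it The plane $J+1$.} Put this plane in $B_i$ for $q-3\de'-\rho_1$ summands whose home is at most $J$. This number is positive because $q-3\de'\ge3$. There are enough such summands because $J\de=r-\de'\ge q-\de'$.

\smallskip
{\it The planes $J+2,\dots,M$.} Let $n_i$ be the number of planes still needed to bring $B_i$ to size $c$, so that $c-5\le n_i\le c-1$. Define
\[
\si_p=\begin{cases}q-(k-1),&p=J+2,\\ q-1,&p>M-\rho_2,\\ q,&\text{otherwise}.\end{cases}
\]
Using $q=3\de+e$ and \eqref{E:r}, we find
\begin{align*}
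\sum_{p=J+2}^M\si_p&=(M-J-1)q-(k-1)-\rho_2\\
&=r(c-1)-Je-(q-3\de'-\rho_1)=\sum_{i=1}^rn_i.
\end{align*}
If $|I|\ge q$, then the right side of \eqref{E:GR} is this whole sum. If $|I|\le q-1$, then it is at least
\[
(M-J-2)|I|\ge(c+b-13)|I|\ge(c-1)|I|.
\]
Thus \eqref{E:GR} holds. We can therefore complete every $B_i$ to size $c$ in such a way that each plane $p\ge J+2$ lies in exactly $\si_p$ of these sets.

\smallskip
Now choose $\ga_i\in C$ whose zeros are exactly the $b$ planes outside $B_i$ and the planes in which the summand $i$ was assigned a line point. There are at most $b+3\le c-1$ of these, so Lemma \ref{section} provides $\ga_i$. Its home is $h(i)$.

Take $\la_1,\dots,\la_r$ general. Within one plane, different points come from different summands, and so they are general in the sense of Section 4. Lemma \ref{plane} gives the following dimensions.
\begin{center}
\begin{tabular}{c|l|c}
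$p$ & generators of $V_p$ & $\dim V_p$\\ \hline
$1,\dots,J$ & $\de$ double and $e$ line points & $q$\\
$J+1$ & $\de'$ double and $q-3\de'-\rho_1$ simple points & $q-\rho_1$\\
$J+2$ & $E_0$ and $q-(k-1)$ simple points & $q$\\
$J+3,\dots,M$ & $\si_p$ simple points & $\si_p$
\end{tabular}
\end{center}
Each line of the table is a non-empty open condition on $(\la_1,\dots,\la_r)$, so they hold simultaneously. The dimensions add up to $Mq-\rho$. Proposition \ref{split} and \eqref{E:dims} give the first inequality in \eqref{E:goal}.

For the second, add one more summand. Let $B_{r+1}$ consist of the plane $J+1$ and the last $c-1$ planes. Let $\ga_{r+1}$ vanish exactly outside $B_{r+1}$, and take all the $\la_i$ general. The plane $J+1$ now has $\de'+1\le\de$ double points and at least $q-3(\de'+1)$ simple points. Each of the last $\rho_2$ planes now has $q$ simple points. By Lemma \ref{plane}, $V_p=V$ for every $p$, and Proposition \ref{split} completes the proof.
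\end{proof}

\begin{example}
For cubes of ternary forms of degree $7$, we have $c=34$, $M=49$ and $q=3$, so $r=4$ and $\rho=1$. Each of the planes $1,\dots,4$ is filled by one double point. With $\rho_2=1$, the plane $6$ receives $E_0$ and one simple point, the last plane receives two simple points, and every other plane receives three. Thus sums of seven cubes have dimension $252$ in the $253$-dimensional space $H_{21}(\cc^3)$, and eight cubes represent a general form.
\end{example}

\section{Small degrees, and proofs of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Corollary \ref{polygon}]
Suppose $P$ has $i$ interior and $\beta$ boundary lattice points. Let $R=\bigoplus_jR_j$, where $R_j$ is the space of Laurent polynomials supported in $jP$. This domain is standard because $P$ has a unimodular triangulation, and it is Cohen--Macaulay by Hochster's Theorem \cite{Ho}. By Pick's formula, its Hilbert series is the one in Theorem \ref{surface}, with
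\[
a=i+\beta-3,\qquad b=i.
\]
The conditions $12\le b\le a-3$ say that $i\ge12$ and $\beta\ge6$. Hence Theorem \ref{surface} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=\bigoplus_jH_{jd}(\cc^3)$. This is the ring in the last proof for a triangle with $\binom{d-1}2$ interior and $3d$ boundary lattice points. Theorem \ref{surface} therefore covers all $d\ge7$.

Suppose $2\le d\le6$, and take $g_i=\ell_i^d$ for general linear forms $\ell_i$. By \eqref{E:apolar}, the annihilator of $\sum g_i^{k-1}H_d(\cc^3)$ consists of the forms of degree $kd$ with multiplicity at least $d+1$ at $s$ general points. Apply Theorem \ref{CM} with $m=d+1$ and $\nu=kd$. Exceptions (i) and (ii) would require $kd\le2d$. Exception (iii) requires $2kd\le5d+3$. The theorem follows, except when
\[
k=3,\qquad s=5,\qquad d\in\{2,3\}.
\]

In these two cases, choose coordinates so that the five points are $(1:\theta_i:\theta_i^2)$, with $\theta_1=0$. They lie on the conic $Q=XZ-Y^2$. Put
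\[
\ell(\theta)=x+\theta y+\theta^2z,\qquad g_i=\ell(\theta_i)^d,\qquad U=\sum_{i=1}^5g_i^2H_d(\cc^3).
\]
By B\'ezout's Theorem, the annihilator of $U$ is spanned by $Q^3$ if $d=2$. If $d=3$, it consists of $Q^2$ times the quintics singular at the five points, and has dimension $6$. Thus $\dim U$ is $27$ or $49$, while the required values are $28$ and $50$. It suffices to raise the rank by one.

The forms $\ell(\theta)^{3d}$ span a space of dimension $6d+1$. Consider the Taylor coefficients of $\ell(\theta)^{3d}$ of orders $0,\dots,d$ at the five points $\theta_i$. Those at $\theta_i$ are divisible by $g_i^2$. If we omit the coefficient of order $d$ at $\theta_1$, there remain $5d+4\ge6d+1$ of them, and these span the whole space by Hermite interpolation. Hence there is a relation
\begin{equation}\label{E:syz}
\sum_{i=1}^5g_i^2h_i=0,\qquad h_i\in H_d(\cc^3),
\end{equation}
in which $x^{2d}h_1$ is the coefficient of $\theta^d$ in $\ell(\theta)^{3d}$ plus a combination of earlier coefficients.

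Give $x,y,z$, and likewise $X,Y,Z$, the weights $0,1,2$. Up to terms of weight less than $d$,
\[
h_1=15y^2+6xz\quad(d=2),\qquad h_1=84y^3+72xyz\quad(d=3).
\]
Let $w=y^{d-2}z^2$ and $\Phi=X^{d-2}Q^{d+1}$. The form $\Phi$ annihilates $U$, and all its terms have weight $2d+2$. Since $w$ has weight $d+2$, only the displayed terms of $h_1$ contribute to the pairing
\[
\langle x^dwh_1,\Phi\rangle=
\begin{cases}
15\cdot(-3)\cdot8+6\cdot36,&d=2,\\
84\cdot6\cdot288+72\cdot(-4)\cdot288,&d=3.
\end{cases}
\]
Neither value is zero, so $x^dwh_1\notin U$.

Replace $g_1=x^d$ by $x^d+\ep w$, and let $U_\ep$ be the resulting subspace. By \eqref{E:syz}, for $\ep\ne0$ it contains $2x^dwh_1+\ep w^2h_1$. The limit of $U_\ep$ as $\ep\to0$ therefore contains both $U$ and $x^dwh_1$. Hence $\dim U_\ep>\dim U$ for general $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clebsch}]
We have
\[
N\bigl(3,d(d+3)\bigr)=(d^2+3d+1)N(3,d).
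\]
By Theorem \ref{main}, the map $(g_i)\mapsto\sum g_i^k$ is a dominant map between spaces of the same dimension. Its general fiber is therefore finite and non-empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
We use a theorem of Massarenti and Mella \cite{MM}. Let $\mathcal X$ be an irreducible nondegenerate projective variety with generically finite Gauss map. If the secant variety spanned by $s+1$ points of $\mathcal X$ has dimension $(s+1)(\dim\mathcal X+1)-1$, then a general point of the $s$-th secant variety lies in the span of a unique set of $s$ points of $\mathcal X$.

Take for $\mathcal X$ the image of $\pp H_d(\cc^3)$ under $[g]\mapsto[g^k]$. This map is injective and has injective differential. So $\mathcal X$ is smooth, nondegenerate and not a linear space, and its Gauss map is finite \cite{Za}. Theorem \ref{main} supplies the hypothesis on the secant variety. The $s$ points are linearly independent, so the summands $g_i^k$ themselves are determined.
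\end{proof}

\begin{remark}
In $n$ variables, the same degeneration produces $M=d^{n-1}$ linear spaces, with $c=N(n,d)-n+1$. The proof of Proposition \ref{split} needs non-zero elements of $C$ supported on $c$ coordinates, and these exist only if $M\le2c-1$. That inequality holds for all ternary forms, but it fails for quaternary forms as soon as $d\ge4$. Conjecture \ref{Ott} for $n\ge4$ will require a further idea.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{An} D. J. Anick, \emph{Thin algebras of embedding dimension three}, J. Algebra \textbf{100} (1986), 235--259.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, New York, 1985.

\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

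\bibitem{BS} D. Brosch and B. Shapiro, \emph{A uniform bound for sums of powers of complex forms}, arXiv:2612.09441.

\bibitem{CP} A. Casarotti and E. Postinghel, \emph{Waring identifiability for powers of forms via degenerations}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024).

\bibitem{CDM} C. Ciliberto, O. Dumitrescu and R. Miranda, \emph{Degenerations of the Veronese and applications}, Bull. Belg. Math. Soc. Simon Stevin \textbf{16} (2009), 771--798.

\bibitem{CM} C. Ciliberto and R. Miranda, \emph{Linear systems of plane curves with base points of equal multiplicity}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4037--4050.

\bibitem{Cl} A. Clebsch, \emph{\"Uber Curven vierter Ordnung}, J. Reine Angew. Math. \textbf{59} (1861), 125--145.

\bibitem{DH} T. H. Dinh and T. H. H\`a, \emph{Frobenius dilation of Hilbert function, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

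\bibitem{Du} M. Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. \textbf{90} (2007), 131--143.

\bibitem{FOS} R. Fr\"oberg, G. Ottaviani and B. Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem{LORS} S. Lundqvist, A. Oneto, B. Reznick and B. Shapiro, \emph{On generic and maximal $k$-ranks of binary forms}, J. Pure Appl. Algebra \textbf{223} (2019), 2062--2079.

\bibitem{MM} A. Massarenti and M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024), 3293--3316.

\bibitem{Pi} H. C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

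\bibitem{Re} B. Reznick, \emph{Some new canonical forms for polynomials}, Pacific J. Math. \textbf{266} (2013), 185--220.

\bibitem{Ry} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\bibitem{Za} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., Providence, RI, 1993.

\end{thebibliography}

\end{document}
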